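\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\crs}{cr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Chromatic cohomology detects planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algebra of rank three whose chromatic cohomology, formed with Koszul signs, has torsion in a specified bidegree exactly when a loopless graph is non-planar. With the original signs of Helme-Guizon and Rong, an algebra of rank five detects planarity of connected loopless graphs. We also show that the cohomology of connected graphs over a connected graded algebra is determined by the chromatic polynomial if and only if the algebra has rank at most two. In particular, rank three is the least that can detect planarity.
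\end{abstract}

\section{Introduction}

Khovanov's categorification of the Jones polynomial \cite{K00} has a counterpart for graphs. In \cite{HR04}, Helme-Guizon and Rong use the algebra $\Z[x]/(x^2)$ to attach bigraded groups to a graph $G$. Their Euler characteristic is the chromatic polynomial $P_G$, and they fit into a deletion-contraction exact sequence. The same construction gives groups $H_A^{i,j}(G)$ for any commutative graded algebra $A$ \cite{HR05} and, with Koszul signs, for any graded-commutative one \cite{BS12}. For connected graphs, the original groups turned out to be determined by $P_G$, first over $\Q$ \cite{CCR08} and then over $\Z$ \cite{LS17}. Over $\Z[x]/(x^3)$ they are known to be stronger \cite{PPS09,SS18}.

In the last section of \cite{HR04}, the authors ask whether their theory, together with the maps induced by inclusions of graphs, can decide planarity. They also expect that larger algebras see more than $P_G$. The closest result on planarity that we know concerns a different theory, chromatic symmetric homology. There Ciliberti and Moci \cite{CM21} proved that non-planar graphs have $2$-torsion, which is one direction of a conjecture in \cite{CSSY19}.

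In this paper we show that, after a small enlargement of the algebra, the chromatic cohomology groups alone decide planarity. Let $T=\Z[x,y]/(x,y)^2$ with $\deg x=3$ and $\deg y=2$, and use Koszul signs. We prove that every loopless graph with $n$ vertices satisfies
\[
\tor H_T^{2,\,3n-7}(G)\cong \Z_2^{\,\nu(G)},
\]
where $\nu(G)$ is the number of non-planar $3$-connected components of $G$ (Theorem~\ref{main}). For connected graphs, a similar formula holds over every algebra of rank at least three whose lowest positive degree is odd and has rank one (Theorem~\ref{general}). With the original signs, we find an algebra of rank five for which planarity of a connected loopless graph is equivalent to an equality between two Betti numbers mod~$2$ (Theorem~\ref{five}). Finally, we confirm the expectation of \cite{HR04} for all connected graded algebras: the cohomology is stronger than $P_G$ as soon as the rank is at least three (Theorem~\ref{rank}).

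Section 2 sets up the complexes. Section 3 contains the planarity theorems. Their topological input is Ko and Park's computation of the first homology of graph braid groups \cite{KP12} and van Kampen's obstruction \cite{vK33}; our task is to locate these inside the chromatic complex. Section 4 compares the cohomology with the chromatic polynomial, and Section 5 lists what remains open.

\section{From an algebra to cohomology groups}

\subsection{The chain complex}

Throughout, $G=(V,E)$ is a finite graph with $n$ vertices and ordered edges. An \emph{algebra} is a graded ring $A=\bigoplus_{j\ge0}A_j$ in which each $A_j$ is free abelian of finite rank and $A_0=\Z\cdot1$. Its \emph{rank} is its rank as an abelian group, possibly infinite. We put $A_+=\bigoplus_{j>0}A_j$.

\begin{definition}
An \emph{ordinary algebra} is a commutative algebra whose tensor factors are permuted without signs, as in \cite{HR04,HR05}. A \emph{signed algebra} is a graded-commutative algebra whose tensor factors are permuted by $a\otimes b\mapsto(-1)^{\deg a\deg b}\,b\otimes a$. Every algebra below is of one of these two kinds, and the kind is part of the data.
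\end{definition}

For $s\subseteq E$, let $\pi_0(s)$ be the set of components of $(V,s)$. We write $a_c\in A^{\otimes\pi_0(s)}$ for the tensor with $a$ in the factor $c$ and $1$ elsewhere. Adding an edge $e$ to $s$ induces a ring homomorphism $d_e$, which sends $a_c$ to $a_{c'}$, where $c'$ is the component containing $c$. The chromatic complex is
\begin{equation}\label{cube}
C^i_A(G)=\bigoplus_{|s|=i}A^{\otimes\pi_0(s)},\qquad
d=\sum_{e\notin s}(-1)^{\#\{f\in s\,:\,f<e\}}d_e .
\end{equation}
Its cohomology in height $i$ and degree $j$ is $H_A^{i,j}(G)$. Fix a homogeneous basis of $A$ containing $1$. The complex then has a basis of \emph{enhanced states}, each consisting of a set $s$ and a basis element of $A$ labelling each component.

Formula \eqref{cube} makes sense with any functor of the set $\pi_0(s)$ in place of $A^{\otimes\pi_0(s)}$. We will use functors built from the free abelian group $U(s)$ on $\pi_0(s)$ and its subgroup $W(s)$ of elements with coefficient sum zero.

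The following facts are proved in \cite{HR04,HR05} for ordinary algebras. We recall the argument, which applies to both kinds.

\begin{proposition}\label{standard}
The graded Euler characteristic of $H_A(G)$ is $P_G(\sum_jq^j\rank A_j)$. For each edge $e$ and any coefficients there is a long exact sequence
\[
\cdots\to H_A^{i-1}(G/e)\to H_A^i(G)\to H_A^i(G-e)\to H_A^i(G/e)\to\cdots .
\]
The cohomology is zero if $G$ has a loop, and is unchanged by deleting one of two parallel edges. If $e$ is pendant, then $H_A(G)\cong H_A(G/e)\otimes A_+$.
\end{proposition}

\begin{proof}
The first claim is the formula $P_G(\lambda)=\sum_s(-1)^{|s|}\lambda^{|\pi_0(s)|}$. Sorting the sets $s$ by whether they contain $e$ exhibits $C_A(G)$ as a shifted cone of the map $C_A(G-e)\to C_A(G/e)$ that identifies the ends of $e$. This gives the sequence. The map is an isomorphism if $e$ is a loop, and contracting one of two parallel edges creates a loop. If $e$ is pendant, the map is a surjection $C_A(G/e)\otimes A\to C_A(G/e)$ split by $c\mapsto c\otimes1$. Its kernel is therefore isomorphic to $C_A(G/e)\otimes A_+$.
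\end{proof}

Thus in proving statements about loopless graphs we may assume that they are simple.

\subsection{A vanishing range}

The \emph{length} of an enhanced state is the number of its labels that lie in $A_+$. The states of length at most $\ell$ span a subcomplex $F_\ell$. The next lemma is a version of a bound in \cite{HPR06}.

\begin{lemma}\label{vanish}
Let $G$ be connected. If $i+\ell<n-1$, then $H^i(F_\ell;M)=0$ for every abelian group $M$. Consequently $H^i(F_\ell)$ is torsion-free if $i+\ell\le n-1$.
\end{lemma}

\begin{proof}
The quotient $F_\ell/F_{\ell-1}$ is the length $\ell$ summand of the complex obtained by setting all products in $A_+$ to zero. It is enough to treat this summand, and we induct on the number of edges. Graphs with loops have no cohomology. For a tree the cohomology is $A\otimes A_+^{\otimes(n-1)}\otimes M$, which has length at least $n-1$. Otherwise take an edge $e$ on a circuit. By induction $H^{i-1}(G/e)$ and $H^i(G-e)$ vanish in length $\ell$, so $H^i(G)$ does too. The last assertion follows from the universal coefficient theorem.
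\end{proof}

\subsection{Flows and symmetric forms}

Let $G$ be simple. Orient each edge $e$ from $e^-$ to $e^+$, and put $\partial e=e^+-e^-\in W(\emptyset)$. Let $L$ be the first cohomology group of $G$ as a cell complex. It is generated by the edges, subject to the relations
\[
\sum_f\varphi(\partial f)f=0\qquad\text{for all linear }\varphi\colon W(\emptyset)\to\Z .
\]
Its dual $\Gamma=\Hom(L,\Z)$ is the group of flows on $G$, which is generated by circuits. Let $\Sigma\subseteq\Gamma\otimes\Gamma$ be the group of symmetric bilinear forms on $L$. Since $L$ is free, $\Sigma\otimes M$ is the group of symmetric forms with values in $M$.

For a vertex $v$, let $L_v\subseteq L$ be the span of the edges at $v$. The quotient $L/L_v$ is the first cohomology of $G-v$, so $L_v$ is a direct summand. Put $\Gamma_v=\Hom(L_v,\Z)$. The restriction $\rho_v\colon\Gamma\to\Gamma_v$ is onto.

\begin{lemma}\label{forms}
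Let $c_{ef}=c_{fe}\in M$ be given for all edges $e\ne f$. There is a form $c\in\Sigma\otimes M$ with $c(e,f)=c_{ef}$ if and only if
\begin{equation}\label{row}
\sum_{f\ne e}\varphi(\partial f)\,c_{ef}=0\qquad\text{whenever }\varphi(\partial e)=0 .
\end{equation}
This form is unique, and $c(e,\cdot)=0$ if $c_{ef}=0$ for all $f\ne e$.
\end{lemma}

\begin{proof}
Necessity is clear. Choose $\varphi_e$ with $\varphi_e(\partial e)=1$. The relations of $L$ force
$c_{ee}=-\sum_{f\ne e}\varphi_e(\partial f)c_{ef}$, which proves the last sentence. With this value, \eqref{row} says that every row of $(c_{ef})$ respects all the relations of $L$.
\end{proof}

\section{Planarity}

\subsection{A signed algebra of rank three}

Let $T$ be the signed algebra with basis $1,x,y$, where $\deg x=3$, $\deg y=2$ and $x^2=xy=y^2=0$. For a loopless graph $G$, decompose the blocks of its underlying simple graph along $2$-vertex cuts, inserting virtual edges as usual. Let $\nu(G)$ be the number of non-planar $3$-connected components that result. Then $G$ is planar if and only if $\nu(G)=0$.

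\begin{theorem}\label{main}
For every loopless graph $G$ with $n$ vertices,
\[
\tor H_T^{2,\,3n-7}(G)\cong\Z_2^{\,\nu(G)} .
\]
In particular, $G$ is planar if and only if $H_T^{2,\,3n-7}(G)$ is torsion-free.
\end{theorem}

We may assume that $G$ is simple and that $n\ge3$, since both sides vanish for smaller simple graphs. Let $K(G)$ be the complex \eqref{cube} formed from the functor
\[
K(s)=U(s)\otimes\Lambda^{n-3}W(s).
\]
For $\xi=\sum\xi_c\,c\in W(s)$, put $x(\xi)=\sum\xi_cx_c$. The elements $x_c$ anticommute and have square zero, so
\begin{equation}\label{section}
c\otimes(\xi_1\wedge\dots\wedge\xi_{n-3})\longmapsto y_c\,x(\xi_1)\cdots x(\xi_{n-3})
\end{equation}
defines a chain map $K(G)\to C_T(G)$. We have $y_cx_c=0$, and $W(s)\to U(s)/\Z c$ is an isomorphism. Hence \eqref{section} identifies $K(G)$ with the direct summand spanned by the states with one label $y$ and $n-3$ labels $x$. A state of height $2$ has $n-2$ components, so it lies in this summand exactly when its degree is $3(n-2)-1$. Therefore
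\[
H_T^{2,\,3n-7}(G)=H^2(K(G)).
\]
Let $Q=\coker(d\colon K^1\to K^2)$. The quotient $Q/H^2(K(G))$ embeds in the free group $K^3$, so $H^2(K(G))$ and $Q$ have the same torsion. The next three lemmas compute this torsion and thereby prove Theorem~\ref{main}.

Define
\[
\Psi\colon\bigoplus_{v\in V}\Sigma\longrightarrow\Z^E\otimes\Gamma,\qquad
\Psi(c)=\sum_e e\otimes\bigl(c(e^+)-c(e^-)\bigr)(e,\cdot).
\]

\begin{lemma}\label{dual}
The group $Q$ is isomorphic to the cokernel of the transpose of $\Psi$. In particular, $\tor Q\cong\tor\coker\Psi$.
\end{lemma}

\begin{proof}
Identify $\Lambda^{n-1}W(\emptyset)$ with $\Z$. The group $W(s)$ is the quotient of $W(\emptyset)$ by the elements $\partial e$ with $e\in s$. For $e<f$, the map $\omega\mapsto\partial e\wedge\partial f\wedge\omega$ identifies $\Lambda^{n-3}W(\{e,f\})$ with $\Z$. Similarly, $\Lambda^{n-3}W(\{e\})$ is identified with the group of functionals on $W(\emptyset)$ that vanish on $\partial e$: to $\omega$ corresponds $\varphi(\xi)=\xi\wedge\partial e\wedge\omega$.

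Take the sign in \eqref{cube} into account. In either order of $e$ and $f$, the component of $d$ from $\{e\}$ to $\{e,f\}$ then sends $[v]\otimes\varphi$ to $\varphi(\partial f)[v]$, where $[v]$ denotes the component of $v$.

A homomorphism $Q\to M$ is therefore a family $c_{ef}(v)=c_{fe}(v)\in M$, for $e\neq f$ and $v\in V$, which satisfies \eqref{row} for each $v$ and has $c_{ef}(e^+)=c_{ef}(e^-)$. By Lemma~\ref{forms}, $\Hom(Q,M)\cong\ker(\Psi\otimes M)$, naturally in $M$. This proves the first claim. The second follows because a matrix and its transpose have the same invariant factors.
\end{proof}

Now put
\[
Y(G)=\coker\Bigl(\Lambda^2\Gamma\longrightarrow\bigoplus_v\Lambda^2\Gamma_v\Bigr),
\]
where the map has components $\Lambda^2\rho_v$.

\begin{lemma}\label{psi}
We have $\coker\Psi\cong Y(G)\oplus\Gamma^{k}$, where $k$ is the number of blocks of $G$ that contain an edge.
\end{lemma}

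\begin{proof}
Let $\Phi=\bigoplus_v\Gamma_v$, and define $\iota\colon\Phi\to\Z^E$ by $\iota(\xi)=\sum_e(\xi_{e^+}(e)-\xi_{e^-}(e))\,e$. Its kernel is the copy of $\Gamma$ embedded by the maps $\rho_v$. If a circuit $\gamma$ passes through $v$ along $e$ and $f$, then $\iota(\rho_v\gamma)=\pm(e-f)$. Such elements $\rho_v\gamma$ generate $\Phi$, so $\coker\iota\cong\Z^k$.

Restricting the first argument of a form to $L_v$ gives a map $\Sigma\to\Gamma_v\otimes\Gamma$. As $L_v$ is a direct summand, the image consists of all pairings $L_v\times L\to\Z$ that are symmetric on $L_v\times L_v$. This is the kernel of the surjection
\[
\kappa_v\colon\Gamma_v\otimes\Gamma\to\Lambda^2\Gamma_v,\qquad \xi\otimes\gamma\mapsto\xi\wedge\rho_v\gamma .
\]
Put $\kappa=\bigoplus_v\kappa_v$. The image of $\Psi$ is then $(\iota\otimes1)(\ker\kappa)$, so there is an exact sequence
\[
0\to\frac{\Phi\otimes\Gamma}{\ker\kappa+\Gamma\otimes\Gamma}\to\coker\Psi\to\Z^k\otimes\Gamma\to0 .
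\]
The map $\kappa$ identifies the first term with $Y(G)$, and the last term is free.
\end{proof}

For the final step we use two published results. Let $G$ be $2$-connected, and let $UC_2(G)$ be the space of unordered pairs of distinct points of the topological graph $G$.

\begin{itemize}
\item[(a)] The torsion subgroup of $H_1(UC_2(G))$ is $\Z_2^{\,\nu(G)}$ (Ko and Park \cite[Theorem 3.16]{KP12}).
\item[(b)] Form the tensor product of the polynomial ring $\Z[E]$ with one factor for each vertex $v$. This factor is spanned by $1$ and by the differences $h-h'$ of half-edges at $v$. The differences have homological degree one, and the boundary of $h-h'$ is the difference of the corresponding edges. Give edges and differences weight one. Then the weight two part of this \emph{reduced \'Swi\k{a}tkowski complex} computes $H_*(UC_2(G))$ (\cite{S01}, \cite[Theorem 4.5 and Proposition 4.9]{ADK19}).
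\end{itemize}

\begin{lemma}
We have $\tor Y(G)\cong\Z_2^{\,\nu(G)}$.
\end{lemma}

\begin{proof}
Both $\Gamma$ and $\Gamma_v$ are direct sums over the blocks of $G$. Two blocks $G',G''$ share at most one vertex $v$. If they do, then $\Gamma(G')\otimes\Gamma(G'')$ maps onto the cross term $\Gamma_v(G')\otimes\Gamma_v(G'')$. Thus $Y(G)$ is the direct sum of the groups of the blocks. A bridge contributes zero, so we may assume that $G$ is $2$-connected.

Any two edges at a vertex $v$ now lie on a circuit. Hence recording inflows identifies $\Gamma_v$ with the span of the differences of half-edges at $v$, and identifies $\iota$ with the boundary in (b). Consider the Koszul complex of $\iota$,
\[
\Lambda^2\Phi\longrightarrow\Phi\otimes\Z^E\longrightarrow\Sym^2\Z^E .
\]
The map $\iota$ is the direct sum of $\Gamma\to0$, an isomorphism, and $0\to\Z$. The homology groups of this complex are therefore $\Lambda^2\Gamma$, $\Gamma$ and $\Z$, from left to right. The complex in (b) is the subcomplex obtained by omitting the summand $\bigoplus_v\Lambda^2\Gamma_v$ of $\Lambda^2\Phi$. The long exact sequence of this pair gives
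\[
0\to Y(G)\to H_1(UC_2(G))\to\Gamma\to0 .
\]
Since $\Gamma$ is free, the lemma follows from (a).
\end{proof}

\subsection{Larger signed algebras}

The same torsion appears in much larger algebras, whatever their multiplication.

\begin{theorem}\label{general}
Let $A$ be a signed algebra, and let $a<b$ be the two smallest positive degrees in which it is nonzero. Suppose that $a$ is odd and $\rank A_a=1$, and put $r=\rank A_b$. Then every connected loopless graph with $n\ge3$ vertices satisfies
\[
\tor H_A^{2,\,(n-3)a+b}(G)\cong\Z_2^{\,r\nu(G)} .
\]
\end{theorem}

\begin{proof}
Assume that $G$ is simple, and put $j=(n-3)a+b$. Let $x$ generate $A_a$. Then $x^2=0$, since $a$ is odd and $A$ is torsion-free. Consider a state of degree $j$ and length at least $n-2$. Either it has $n-3$ labels $x$ and one label from $A_b$, the others being $1$, or all its labels are $1$ or $x$. States of the second type have length $j/a>n-2$. They span a subcomplex $X$, possibly zero, with $X^2=0$.

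For each basis element $y$ of $A_b$, formula \eqref{section} is still a chain map. Its terms involving $y_cx_c$ lie in $F_{n-3}$. So, modulo $F_{n-3}$, these $r$ maps together identify $K(G)^r$ with the span of the states of the first type. We obtain a direct sum of complexes
\begin{equation}\label{split}
C_A^{*,j}(G)\cong F_{n-3}^{*,j}\oplus K(G)^r\oplus X .
\end{equation}
By Lemma~\ref{vanish}, $H^2(F_{n-3})$ is torsion-free. Now apply Theorem~\ref{main}.
\end{proof}

\subsection{An ordinary algebra of rank five}

We now return to the signs of \cite{HR04,HR05}. Let $B$ be the ordinary algebra
\[
B=\Z[x,y,z]/(x^2,y^2,z^2,xz,yz),\qquad\deg x=1,\quad\deg y=10,\quad\deg z=15 .
\]
It has basis $1,x,y,xy,z$. Put $h^j(G)=\dim H_B^{2,j}(G;\Z_2)$. These numbers are determined by the integral groups.

\begin{theorem}\label{five}
Every connected loopless graph with $n$ vertices satisfies
\[
h^{n+22}(G)\le2\,h^{n+18}(G),
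\]
with equality if and only if $G$ is planar.
\end{theorem}

As before we may assume that $G$ is simple and $n\ge3$. For the rest of this subsection, all groups, including $L$, $\Gamma$ and $\Sigma$, are taken mod~$2$.

Let $\cZ(G)$ be the space of maps $c\colon V\times V\to\Sigma$ such that, for every vertex $v$ and every edge $e$,
\[
c(v,v)=0,\qquad c(e^+,v)(e,\cdot)=c(e^-,v)(e,\cdot),\qquad c(v,e^+)(e,\cdot)=c(v,e^-)(e,\cdot).
\]
It has an involution $(\tau c)(u,v)=c(v,u)$. We call $c$ \emph{invariant} if $\tau c=c$, and a \emph{transfer} if $c=c'+\tau c'$ for some $c'\in\cZ(G)$.

\begin{lemma}\label{defect}
The number $2h^{n+18}(G)-h^{n+22}(G)$ is the dimension of the space of invariant elements of $\cZ(G)$ modulo transfers.
\end{lemma}

\begin{proof}
The complex splits according to the total exponents $(p_1,p_2,p_3)$ of $x,y,z$. Suppose that such a summand has $H^2\ne0$, and put $\varepsilon=n-2-p_1-p_3$. The factors $x$ and $z$ all lie on different components, so $\varepsilon\ge0$. Lemma~\ref{vanish} gives $p_1+p_2+p_3\ge n-3$, so $\varepsilon\le p_2+1$. The degree of the summand is $n-2+\delta$, where
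\[
\delta=10p_2+14p_3-\varepsilon .
\]
If $p_2+p_3\le1$ then $\delta\le14$, and if $p_2+p_3\ge3$ then $\delta\ge26$. For $(p_2,p_3)=(2,0),(1,1),(0,2)$, the number $\delta$ lies in $[17,20]$, $[22,24]$, $[27,28]$ respectively. So only the summand $(n-2,2,0)$ contributes to $h^{n+18}$, and only the summand $(n-3,1,1)$ contributes to $h^{n+22}$.

Consider the summand $(n-3,1,1)$. A state with edge set $\{e,f\}$ is specified by two distinct components $[u]$ and $[v]$, carrying $xy$ and $z$; all others carry $x$. Given a functional on $C^2$, write $c_{ef}(u,v)$ for its value on this state, and put $c_{ef}(u,v)=0$ if $[u]=[v]$.

A state with edge set $\{e\}$ is specified by the distinct components $[u]$ and $[v]$ containing the factors $y$ and $z$, and by the one component $w\ne[v]$ that has no factor $x$. An added edge contributes only if it has exactly one end in $w$ and does not merge $[u]$ with $[v]$. The value of the functional on the differential of this state is thus $\sum_{f\ne e}\varphi(\partial f)c_{ef}(u,v)$, where $\varphi$ is the indicator function of $w$. Modulo constants, these indicators span all $\varphi$ with $\varphi(\partial e)=0$. Lemma~\ref{forms} now identifies the dual of $\coker(C^1\to C^2)$ with $\cZ(G)$.

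In the summand $(n-2,2,0)$, the two marked components both contain $y$ and are unordered. The same argument identifies the dual of the cokernel with the invariant subspace $\cZ(G)^\tau$.

In both summands, the edge set of a state of height $3$ is a triangle. Such a state is the differential of the state obtained by deleting one of its edges. Hence $\dim H^2=\dim\coker(C^1\to C^2)-\dim C^3$. There are twice as many states of height $3$ in the ordered case as in the unordered case. Therefore
\[
2h^{n+18}-h^{n+22}=2\dim\cZ^\tau-\dim\cZ=\dim\cZ^\tau-\dim(1+\tau)\cZ .\qedhere
\]
\end{proof}

It remains to show that every invariant element is a transfer exactly when $G$ is planar. We begin with a way to construct elements of $\cZ(G)$.

\begin{lemma}\label{extend}
Let $\alpha_v,\alpha'_v$ $(v\in V)$ be bilinear forms on $L$ such that, for all vertices $u,v$,
\begin{itemize}
\item[\rm(i)] $\alpha_v(L_v,\cdot)=\alpha'_v(L_v,\cdot)=0$;
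\item[\rm(ii)] $\alpha_v$ and $\alpha'_v$ are symmetric on $L_u\times L_u$;
\item[\rm(iii)] $\alpha_v(e,f)=\alpha'_u(f,e)$ for all edges $e$ at $u$ and $f$ at $v$.
\end{itemize}
Then there is $c\in\cZ(G)$ with $c(u,v)(e,\cdot)=\alpha_v(e,\cdot)$ for $e$ at $u$, and $c(u,v)(f,\cdot)=\alpha'_u(f,\cdot)$ for $f$ at $v$. If $\alpha=\alpha'$, then $c$ can be chosen invariant.
\end{lemma}

\begin{proof}
Put $c(v,v)=0$. For $u\ne v$, conditions (i)--(iii) show that $\alpha_v+\alpha'_u$ is symmetric on $L_u+L_v$. So its restriction to $(L_u+L_v)\times L$ extends to a symmetric form $c(u,v)$. By (i), these forms satisfy the stated equations, and the equations imply $c\in\cZ(G)$. If $\alpha=\alpha'$, use the same extension for $(u,v)$ and $(v,u)$.
\end{proof}

For $c\in\cZ(G)$, define a matrix $D(c)$ by
\[
D(c)_{ef}=c(u,v)(e,f),\qquad u\text{ an end of }e,\quad v\text{ an end of }f .
\]
This does not depend on the choice of ends, and it is zero if $e$ and $f$ share a vertex. Since the edges at a vertex sum to zero in $L$, the rows and columns of $D(c)$ are flows. Thus $D(c)\in\Gamma\otimes\Gamma$ is a mod $2$ version of a \emph{$2$-cycle} in the sense of \cite{HNT17}. The matrix $D(\tau c)$ is the transpose of $D(c)$.

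\begin{proposition}\label{planar}
If $G$ is planar, then every invariant $c\in\cZ(G)$ is a transfer.
\end{proposition}

\begin{proof}
Embed $G$ in the sphere. We first express $D(c)$ through pairs of disjoint faces. This step is a mod $2$ form of a theorem of Barnett and Farber \cite[Theorem 6.1]{BF09}.

The boundaries $\partial R$ of the faces span $\Gamma$, and their only relation is that they sum to zero. Write
\[
D(c)=\sum_{R,R'}m(R,R')\,\partial R\otimes\partial R' .
\]
The matrix $m$ is unique up to adding matrices of the form $p(R)+p'(R')$, and we choose it with zero diagonal. Since $D(c)_{ef}=0$ for all edges $e,f$ at a vertex $v$, the restriction of $m$ to the faces at $v$ is a function of $R$ plus a function of $R'$. As the diagonal is zero, it has the form $p_v(R)+p_v(R')$.

Assign to each edge, with sides $R$ and $R'$, the value $m(R,R')$. These values sum to zero at every vertex, so they form a flow $\sum p(R)\partial R$. Add $p(R)+p(R')$ to $m$. The new matrix vanishes on the two sides of every edge, and hence on every pair of faces sharing a vertex. Only one matrix representing $D(c)$ has this property, because the dual graph is connected. Since $D(c)$ is symmetric, so is $m$. Thus $D(c)$ is a sum of terms $\gamma\otimes\gamma'+\gamma'\otimes\gamma$, where $\gamma$ and $\gamma'$ are flows whose supports have disjoint vertex sets $S$ and $S'$.

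For each such term, let $c'(u,v)$ be $\gamma\otimes\gamma'+\gamma'\otimes\gamma$ if $(u,v)\in S\times S'$, and zero otherwise. An edge on which $\gamma$ or $\gamma'$ is nonzero has both ends in $S$ or both in $S'$. So $c'\in\cZ(G)$, and $D(c')=\gamma\otimes\gamma'$. After adding the transfers of these elements to $c$, we may assume $D(c)=0$.

Now put $\alpha_v(e,\cdot)=c(u,v)(e,\cdot)$, where $u$ is either end of $e$. This defines a form on $L$, since the sum over the edges $e$ at any vertex is zero. With $\alpha'=0$, the hypotheses of Lemma~\ref{extend} hold; condition (iii) is the equation $D(c)=0$. Let $c'$ be the element it provides, and put $c''=c+c'+\tau c'$. Then $c''$ is invariant, and $c''(u,v)$ vanishes on $(L_u+L_v)\times L$. Order the vertices, and replace $c''(u,v)$ by zero whenever $u>v$. The result lies in $\cZ(G)$, and its transfer is $c''$.
\end{proof}

\begin{proposition}\label{nonplanar}
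If $G$ is not planar, then some invariant $c\in\cZ(G)$ is not a transfer.
\end{proposition}

\begin{proof}
Draw $G$ generically in the plane, and let $\crs(e,f)$ be the number of crossings of two disjoint edges. Following van Kampen \cite{vK33}, for invariant $c$ put
\[
\omega(c)=\sum_{\{e,f\}}\crs(e,f)\,D(c)_{ef}\in\Z_2,
\]
the sum being over unordered pairs of disjoint edges. If $c=c'+\tau c'$, this is the corresponding sum for $D(c')$ over ordered pairs. That sum is the value on $D(c')\in\Gamma\otimes\Gamma$ of the intersection pairing between the drawing and a slightly perturbed copy. Two closed plane curves in general position cross an even number of times, so $\omega$ vanishes on transfers. We will find $c$ and a drawing with $\omega(c)=1$.

First let $J$ be $K_5$ or $K_{3,3}$. For each vertex $v$, choose another vertex $v'$, taken in the same part if $J=K_{3,3}$. For each neighbour $w$ of $v$, let $\gamma_w$ be the circuit formed by the edges disjoint from $vw$. Let $\pi_w$ be the path $vwv'$, or the edge $vv'$ if $w=v'$. These paths are edge-disjoint and have the same ends. Every edge not at $v$ lies in exactly two of the $\gamma_w$, so $\sum_w\gamma_w=0$. It follows that
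\[
\alpha_v=\sum_w\gamma_w\otimes\pi_w
\]
belongs to $\Gamma\otimes\Gamma$. We check the hypotheses of Lemma~\ref{extend} with $\alpha'=\alpha$.
\begin{itemize}
\item[(i)] Each $\gamma_w$ avoids $v$.
\item[(ii)] For edges $e,f$ that share a vertex, $\alpha_v(e,f)=1$ exactly when they are distinct edges at $v'$, neither of which contains $v$. This condition is symmetric.
\item[(iii)] For $f$ at $v$, we have $\alpha_v(e,f)=1$ exactly when $e$ and $f$ are disjoint. This condition is also symmetric.
\end{itemize}
We obtain an invariant $c_J\in\cZ(J)$ such that $D(c_J)_{ef}=1$ for all disjoint $e,f$.

The graph $G$ has one of these graphs $J$ as a minor. Thus some subgraph $G'$ becomes $J$ when a family of disjoint trees is contracted. Write $u\mapsto\bar u$ for the map on vertices. A flow on $J$ extends uniquely over the trees, which gives inclusions $\Gamma(J)\subseteq\Gamma(G)$ and $\Sigma(J)\subseteq\Sigma(G)$. Put $c(u,v)=c_J(\bar u,\bar v)$ for $u,v$ in $G'$, and $c(u,v)=0$ otherwise. Then $c$ is an invariant element of $\cZ(G)$. Indeed, edges outside $G'$ pair to zero under all these forms, the ends of a tree edge have the same image, and the remaining conditions are those for $c_J$.

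Draw $J$ with a single crossing, between two disjoint edges. In a small disc around each vertex, draw the corresponding tree with short stubs for the incident edges, without crossings. Join the stubs to their edges within a surrounding annulus. Draw the rest of $G$ generically. No edge of $G'$ crosses a tree edge. Every new crossing therefore involves an edge outside $G'$, or two edges adjacent in $J$, and $D(c)$ vanishes on such pairs. Hence $\omega(c)=1$.
\end{proof}

Lemma~\ref{defect} and Propositions~\ref{planar} and~\ref{nonplanar} together prove Theorem~\ref{five}.

\section{Comparison with the chromatic polynomial}

\begin{theorem}\label{rank}
Let $A$ be an ordinary or signed algebra. The groups $H_A^{i,j}(G)$ of connected graphs are determined by $P_G$ if and only if $\rank A\le2$. If $\rank A\ge3$, they distinguish two connected graphs on five vertices that have the same chromatic polynomial.
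\end{theorem}

\subsection{Rank at most two}

If $A=\Z$, then $C_A(G-e)\to C_A(G/e)$ is an isomorphism, so every graph with an edge has zero cohomology. If $A$ has rank two, then $A=\Z\oplus\Z x$ with $x^2=0$. When $A$ is ordinary or $\deg x$ is even, we have the theory of \cite{HR04} with its degrees rescaled. That theory is determined by $P_G$, by the theorem of Lowrance and Sazdanovi\'c \cite[Theorem 1.4]{LS17}.

In the remaining case, $A^{\otimes\pi_0(s)}$ is the exterior algebra on $U(s)$. We reduce at a base vertex, in the spirit of \cite{CU05}. The component of the base vertex gives a natural splitting $U(s)=W(s)\oplus\Z$. Hence $C_A(G)=A\otimes\bigoplus_\ell N_\ell(G)$, where $N_\ell$ is the complex formed from $\Lambda^\ell W(s)$.

We claim that for connected $G$ the cohomology of $N_\ell(G)$ is free and lies in height $n-1-\ell$. This is clear for a single vertex without edges. The cone description in Proposition~\ref{standard} applies to $N_\ell$. It gives zero cohomology if there is a loop, and it gives $H(N_\ell(G))\cong H(N_{\ell-1}(G/e))$ if $e$ is pendant. This settles trees. In any other loopless graph, take an edge on a circuit and use the exact sequence and induction. The claim follows. It shows that the groups are determined by their Euler characteristic, and so by $P_G$.

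\begin{example}
Join three new vertices to all the vertices of a triangle. The resulting graph contains $K_{3,3}$. On the other hand, the graph on $\{1,\dots,6\}$ in which $i$ and $j$ are adjacent when $0<|i-j|\le3$ is planar. Both have chromatic polynomial $\lambda(\lambda-1)(\lambda-2)(\lambda-3)^3$. So no algebra of rank at most two detects planarity, and the rank in Theorem~\ref{main} is the least possible.
\end{example}

\subsection{Rank at least three}

We use four graphs on $\{0,1,2,3,4\}$. In each of them $0$ is joined to all the other vertices, and the remaining edges are
\[
G_1:\ 12,34;\qquad G_2:\ 12,23;\qquad G_3:\ 12,13,14;\qquad G_4:\ 12,23,34 .
\]
Then $P_{G_1}=P_{G_2}=\lambda(\lambda-1)^2(\lambda-2)^2$ and $P_{G_3}=P_{G_4}=\lambda(\lambda-1)(\lambda-2)^3$. Let $a$ be the least positive degree with $A_a\ne0$. Three cases complete the proof of Theorem~\ref{rank}.

\medskip
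\noindent\textbf{Case 1: $r=\rank A_a\ge2$.}
We work over $\Q$. By Proposition~\ref{standard}, the group $H^{0,4a}$ of the star centred at $0$ has dimension $r^4$. It is identified with $A_a^{\otimes4}$ by
\[
t^1\otimes\dots\otimes t^4\longmapsto\prod_{i=1}^4\bigl(t^i_i-t^i_0\bigr).
\]
Let $(ij)$ act on $A_a^{\otimes4}$ with the sign convention of $A$. Merging the leaves $i$ and $j$ gives a map that is unchanged by $(ij)$, so it kills the $(-1)$-eigenspace. The part of this map having degree $a$ on all four remaining components is $1+(ij)$, up to sign and reordering of factors. Hence the kernel is exactly the $(-1)$-eigenspace.

It follows that $H^{0,4a}(G_1)$ has dimension $m_2^2$ and $H^{0,4a}(G_2)$ has dimension $rm_3$. Here $m_k=\binom{r+k-1}{k}$ if $A$ is signed and $a$ is odd, and $m_k=\binom rk$ otherwise. In both situations $m_2^2>rm_3$ for $r\ge2$.

\medskip
\noindent\textbf{Case 2: $A_a=\Z x$ and $x^2=0$.}
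We work over $\Z_2$, where signs play no role. Let $b$ be the next degree with $A_b\ne0$. The decomposition \eqref{split} holds in degree $j=2a+b$. We have $H^1(F_2)=0$ by Lemma~\ref{vanish}, and the cohomology of $X$ is determined by $P_G$, by the rank two case. So it is enough to distinguish $H^1(K(G_3))$ from $H^1(K(G_4))$.

Both graphs are $2$-connected, with five vertices and seven edges. The dimensions of $K^0$, $K^1$ and $K^2$ are thus the same for both, and $H^0(K)=0$ by Lemma~\ref{vanish} applied to $T$. By Lemmas~\ref{dual} and~\ref{psi}, the number $\dim H^1(K)-\dim(Y\otimes\Z_2)$ is the same for both graphs.

Each graph is a cone over a tree, so $\rho_0$ is an isomorphism and $Y\cong\bigoplus_{v\ne0}\Lambda^2\Gamma_v$. This gives $Y(G_3)\cong\Z^3$ and $Y(G_4)\cong\Z^2$.

\medskip
\noindent\textbf{Case 3: $A_a=\Z x$ and $x^2\ne0$.}
If $A$ is signed, then $a$ is even, so powers of $x$ are permuted without signs. We work over $\Q$ in degree $3a$, with $G=G_1$ or $G_2$. Lemma~\ref{vanish} gives $H^1(F_2)=H^2(F_1)=0$. Therefore $H_A^{1,3a}(G)$ is the kernel of the connecting map
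\[
H^1(F_3/F_2)\to H^2(F_2/F_1).
\]
The complex $F_3/F_2$ is spanned by the states with three labels $x$. The connecting map lands in the direct summand given by the states with one label $x$ and one label $x^2$. So the kernel does not depend on $A$, and we may take $A=\Z[x]$ with $\deg x=1$.

Now $C_A(G)=\Q[x]\otimes\bar C(G)$, where $\bar C$ is formed from $\Sym W(s)$. The complex $\bar C$ of a one-vertex union is the tensor product of the complexes of the two pieces. For a triangle, $\bar C$ is acyclic in degree $0$. Its $H^0$ starts in degree $3$, since it consists of the polynomials divisible by three distinct linear forms. As $G_1$ is a one-vertex union of two triangles, it has no $H^1$ in degree at most $3$.

The graph $G_2$ is a one-vertex union of $K_4-e$ and an edge. For the edge, $\bar C$ has cohomology $x\Q[x]$ in height $0$. For $K_4-e$, the degree $2$ part of $\bar C$ is
\[
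\Q^6\to\Q^{15}\to\Q^{10}\to\Q^2 .
\]
The last term comes from the two triangles. Each of them is, up to sign, the differential of one of its two-edge subsets, so the last map is onto. The Euler characteristic is $-1$, and hence $H^1\ne0$. Therefore $H^{1,3}(G_2)\ne0=H^{1,3}(G_1)$. \qed

\section{Remaining problems}

\noindent\textbf{Problem 1}\quad\textsl{Find the smallest ordinary algebra that detects planarity.}

\noindent For signed algebras the least rank is three. For ordinary algebras and connected graphs, we have shown only that it is three, four or five. In particular, we do not know whether $\Z[x]/(x^3)$ detects planarity. Our constructions all rely on the relation $x^2=0$.

\medskip
\noindent\textbf{Problem 2}\quad\textsl{Remove the hypothesis $\rank A_a=1$ from Theorem~\ref{general}.}

\noindent The first case is the cohomology ring of a torus. Here states with many labels of each of two kinds share the same degree, and $K(G)$ accounts for only some of them.

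\medskip
\noindent\textbf{Problem 3}\quad\textsl{Detect other minor-closed properties.}

\noindent By Proposition~\ref{standard}, no algebra can see where a pendant edge is attached. Linkless embeddability is not affected by pendant edges, and it is closely related to the $2$-cycles used in Section 3.3; see \cite{HNT17}. Is it detected by the groups $H_A(G)$ for some algebra of finite rank?

\end{document}
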